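\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SM}{\Sigma_{\mathrm{Mil}}}
\newcommand{\tw}{\mathbin{\widetilde\times}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\ch}{ch}

\title{On the curvature of some connected sums with Milnor spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize connected sums with the homotopy $(4m-1)$-spheres that bound parallelizable manifolds by changing the clutching function of a bundle over $S^2$. In every dimension $4m-1\geq 11$, this gives a simply connected manifold whose connected sums with all these spheres are biquotients of non-negative sectional and positive Ricci curvature. For the non-trivial linear sphere bundle over $S^2$, it gives almost non-negative sectional and positive Ricci curvature on all such sums.
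\end{abstract}

\maketitle

\section{Introduction}

Few closed manifolds are known to carry non-negative sectional curvature, and little is understood about how this condition depends on the smooth structure. The simplest way to change the smooth structure of $M$ is to add an exotic sphere $\Sigma$, but there is no general way to carry a non-negatively curved metric from $M$ to $M\#\Sigma$.

More is known under weaker conditions. Cavenaghi and Speran\c ca \cite[Theorem 1.1]{CS} obtain positive Ricci and almost non-negative sectional curvature on $M\#\Sigma$ for a list of bundles and homogeneous spaces $M$. Their sphere $\Sigma$ either has dimension $7$, $8$ or $10$, or is a Kervaire sphere. Above dimension $10$ they therefore add at most one exotic sphere in each dimension.

We treat the whole group $bP_{4m}$ of homotopy $(4m-1)$-spheres that bound parallelizable manifolds, for every $m\geq2$. For suitable $M$ we also replace almost non-negative curvature by non-negative curvature. The tool is a circle action on a manifold $F^{4m-3}$ such that regluing an $F$-bundle over $S^2$ by this action adds a homotopy sphere to the total space.

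The group $bP_{4m}$ is cyclic, generated by the Milnor sphere $\SM$. Its order is $b_m$ for $m$ even and $2b_m$ for $m$ odd, where
\[b_m=2^{2m-2}(2^{2m-1}-1)\num(B_m/4m)\]
and $B_1=1/6,\ B_2=1/30,\dots$ are the Bernoulli numbers (see \cite{KM,Le}). Consider the quotients of free circle actions
\begin{align*}
X^{4m-3}&=(S^3\times S^{4m-5})/S^1,&&\text{with weights }(3,1;\ 1,-2,1,\dots,1),\\
N_p^{4m-1}&=(S^3\times S^{4m-3})/S^1,&&\text{with weights }(3,3;\ p,\dots,p),\quad 3\nmid p .
\end{align*}
Both are simply connected. Each $N_p$ is homogeneous under $SU(2)\times SU(2m-1)$, and $N_1$ is a linear $3$-sphere bundle over $\C P^{2m-2}$.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be any element of $bP_{4m}$. Each of the following manifolds is diffeomorphic to the quotient of a product of round spheres by a free linear torus action, and the quotient metric has non-negative sectional and positive Ricci curvature:
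\begin{enumerate}[$(i)$]
\item $(S^2\times X^{4m-3})\#\Sigma$, for $m\geq3$;
\item $N_p^{4m-1}\#\Sigma\#\Sigma$, for $m\geq2$.
\end{enumerate}
\end{theorem}

In particular these manifolds are biquotients. By contrast, the Gromoll--Meyer sphere is the only exotic sphere that is a biquotient \cite{KZ,To}.

For sphere bundles over $S^2$ we obtain the conclusion of \cite{CS}. A manifold has \emph{almost non-negative curvature} if it has metrics $g_n$ with $\sec_{g_n}\geq-1/n$ and $\diam_{g_n}\leq1/n$. We write $S^2\tw S^{4m-3}$ for the non-trivial linear sphere bundle.

\begin{theorem}\label{thm:bundles}
Let $m\geq2$ and let $\Sigma$ be any element of $bP_{4m}$. Each of the following manifolds has a cohomogeneity one action, and a sequence of metrics $g_n$ of positive Ricci curvature with $\sec_{g_n}\geq-1/n$ and $\diam_{g_n}\leq1/n$:
\begin{enumerate}[$(i)$]
\item $(S^2\tw S^{4m-3})\#\Sigma$;
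\item $(S^2\times S^{4m-3})\#\Sigma\#\Sigma$.
\end{enumerate}
For $m=2$ they also have metrics of non-negative sectional curvature.
\end{theorem}

Together with the Kervaire spheres in \cite{CS}, this covers every homotopy sphere of dimension at least $7$ that bounds a parallelizable manifold. Many of the sums in Theorem \ref{thm:main}$(ii)$ are again homogeneous, which has the following consequence.

\begin{theorem}\label{thm:homogeneous}
For every $m\geq2$, the homogeneous spaces $N_p^{4m-1}$ include at least $b_m/(8m-4)$ manifolds that are homeomorphic and pairwise non-diffeomorphic.
\end{theorem}

Every $N_p$ has a homogeneous Einstein metric, by Wang--Ziller \cite{WZ}.

The closest earlier work is in dimension $7$. Kreck and Stolz \cite{KS} classified the homogeneous circle quotients of $S^3\times S^5$. Their classification contains the case $m=2$ of Theorems \ref{thm:main}$(ii)$ and \ref{thm:homogeneous}, as well as examples on which all $28$ smooth structures are homogeneous. Goette, Kerin and Shankar \cite{GKS}, building on Grove--Ziller \cite{GZ}, put non-negative curvature on all homotopy $7$-spheres. We take from them the idea that orbifold singularities of odd order shift the smooth structure by a Dedekind sum. In higher dimensions, Dessai, Klaus and Tuschmann \cite{DKT} showed that families of circle bundles such as the $N_p$ contain only finitely many diffeomorphism types. Cohomogeneity one manifolds have almost non-negative curvature by Schwachh\"ofer--Tuschmann \cite{ST}, so the main new point in Theorem \ref{thm:bundles} is the identification of the manifolds.

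As for the spheres themselves, Wraith \cite{Wr} proved that all of $bP_{4m}$ has positive Ricci curvature. Positive sectional curvature was recently obtained on all homotopy $7$-spheres by He, Liu and Yau \cite{HLY}, and on certain exotic spheres in dimensions $8$, $10$ and infinitely many dimensions $4m-1$ by Galaz-Garc\'ia \cite{GG1,GG2}. To our knowledge these constructions do not reach a generator of $bP_{4m}$ for general $m$.

A connected sum may fail to change the diffeomorphism type. In our examples at most a factor of two is lost.

\begin{proposition}\label{prop:distinct}
Let $M^{4m-1}$ be $S^2\times X$ (with $m\geq3$), $N_p$, or a linear sphere bundle over $S^2$. If $M\#d\SM$ and $M\#d'\SM$ are orientation-preservingly diffeomorphic, then $d\equiv d'\bmod b_m$.
\end{proposition}

Some natural questions stay open. We do not know whether $\SM$ itself has almost non-negative curvature for every $m$, or whether $\Sigma\#\Sigma$ can be replaced by $\Sigma$ in the two items $(ii)$ for every $m$. The manifolds in the items $(i)$ are not spin. We also do not decide whether the particular manifolds listed in \cite{CS} have non-negative curvature.

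\subsection{Clutching and Notation}
Manifolds are oriented, and $\cong$ denotes orientation-preserving diffeomorphism. For a loop $\alpha$ in $\Diff(F)$, let $F_\alpha$ be the bundle over $S^2$ obtained from two copies of $D^2\times F$ by identifying $(t,x)$ in the boundary of the first with $(t,\alpha(t)x)$ in the boundary of the second. Loops are multiplied pointwise. A circle action $\gamma$ is a loop, and we fix conventions so that $F_\gamma=(S^3\times F)/S^1$, with the Hopf action on $S^3$.

We write $\sigma$ for the signature. The symbol $P_d$ denotes a parallelizable $(2m-1)$-connected $4m$-manifold with signature $8d$ and boundary $d\SM$, and $\natural$ is boundary connected sum.

Put $R=\Z[1/3]$. An \emph{$R$-equivalence} between closed connected manifolds is a map of positive degree that induces an isomorphism on $H_*(\,\cdot\,;R)$. The number $b_m$ is prime to $3$, because $2^{2m-1}-1\equiv1\bmod3$ and $3$ divides the denominator of $B_m$. Hence $R/b_mR=\Z/b_m$.

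\section{Constructing normal cobordisms}\label{sec:normal}

In this section we show that a circle action which is trivial after inverting $3$, in a suitable sense, has a power that changes bundles only by a homotopy sphere. We use surgery theory as in \cite{Bro,Wa}.

\subsection{Local normal invariants}
The following is the usual normal invariant, localized and placed on the source (compare \cite{Su,TW}).

Let $M^n$ be closed, with stable normal bundle $\nu_M$ of virtual rank zero and collapse class $c_M\in\pi_n(M^{\nu_M})$. Let $\zeta$ be an oriented $R$-local stable spherical fibration over $M$. By Atiyah duality \cite{At}, $a\mapsto a_*c_M$ is a bijection from the homotopy classes of fiberwise maps $\nu_M\to\zeta$ to $\pi_n(M^\zeta)$.

Let $f:N\to M$ be an $R$-equivalence. Pullback by $f$ is bijective on equivalence classes of such fibrations and on homotopy classes of fiberwise maps between them. Write $\nu_N\simeq f^*\zeta$ and apply duality to the degree one class $f_*c_N/\deg f$. We obtain an $R$-local fiber homotopy equivalence
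\[\bar f:\nu_N\to f^*\nu_M\qquad\text{with}\qquad \bar f_*c_N=(\deg f)\,c_M,\]
unique up to homotopy. The pair $(\nu_N-f^*\nu_M,\bar f)$ defines a class
\[\eta(f)\in[N,G/O]\otimes R,\]
which depends only on the homotopy class of $f$ and vanishes for diffeomorphisms. Uniqueness of $\bar f$ gives
\begin{equation}\label{eq:composition}
\eta(gf)=\eta(f)+f^*\eta(g).
\end{equation}
If $f$ is a homotopy equivalence, then $\eta(f)$ is, up to sign, the localized pullback of the classical normal invariant of $f$.

Let $\xi$ be a complex line bundle over $M$ and $u$ a section of $\xi^3$ transverse to zero. We call the projection $f:\{v\in\xi: v^3=u\}\to M$ a \emph{cubic cover} with line bundle $\xi$.

\begin{lemma}\label{lem:cubic}
If a cubic cover $f:N\to M$ is an $R$-equivalence, then $\eta(f)$ depends only on the line bundle $f^*\xi$. It vanishes if $f^*\xi$ is trivial.
\end{lemma}
\begin{proof}
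The manifold $N$ is the transverse preimage of the zero section under $v\mapsto v^3-u$. This map is properly homotopic to the cube map $\xi\to\xi^3$. By the Pontrjagin--Thom construction, $\nu_N=f^*(\nu_M+\xi^3-\xi)$, and $f_*c_N$ is the image of $c_M$ under the cube map. So $\eta(f)$ is represented by $(f^*\xi)^3-f^*\xi$, trivialized by one third of the stable cube map. On a trivial line bundle, one third of the cube map is the identity.
\end{proof}

\subsection{Admissible actions}

\begin{definition}\label{def:admissible}
Let $F$ be a closed manifold that is simply connected or a lens space with fundamental group $\Z_3$. A circle action $\gamma$ on $F$ is \emph{admissible} if there are closed simply connected manifolds $F',F''$ with circle actions, also denoted by $\gamma$, and equivariant $R$-equivalences
\[F\xleftarrow{\ f\ }F''\xrightarrow{\ f'\ }F'\]
with the following properties:
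\begin{enumerate}[$(a)$]
\item $\gamma$ is null-homotopic as a loop in $\Diff(F')$;
\item for every integer $s$, the induced maps $f_s:F''_{\gamma^s}\to F_{\gamma^s}$ and $f'_s:F''_{\gamma^s}\to F'_{\gamma^s}$ satisfy $\eta(f_s)=\eta(f'_s)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:reglue}
Let $\gamma$ be an admissible action on $F^{4m-3}$, $m\geq2$. There are a power $s$ of $3$ and an integer $\delta$ such that
\[F_{\alpha\gamma^{sj}}\cong F_\alpha\#\,j\delta\,\SM\]
for all $j\geq0$ and all loops $\alpha$ for which $F_\alpha$ is simply connected.
\end{theorem}
\begin{proof}
We first construct compatible fiber homotopy trivializations. Glue the mapping cylinders $C$ and $C'$ of $f$ and $f'$ along $F''$. Let $\mathcal A$ be the space of self-maps of $C\cup C'$ that preserve $C$ and $C'$, based at the identity. Let $\Phi$ be the homotopy fiber of the composite
\[\mathcal A\to\Map\big((C',F''),(C',F'')\big)\to\Map(C',C')\simeq\Map(F',F').\]
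The fiber of the first map is the space of self-maps of $C$ that fix $F''$. The homotopy fiber of the second is the space of homotopy lifts of $f'$ through $f'$. By obstruction theory, their fundamental groups have finite filtrations whose quotients are subquotients of
\[H^q(C,F'';\pi_{q+1}F)\qquad\text{and}\qquad H^q\big(F'';\pi_{q+2}(C',F'')\big),\]
respectively. The coefficients are untwisted because $F$ is a simple space. These are finite $3$-groups, since $f$ and $f'$ are $R$-equivalences. Hence $\pi_1\Phi$ is a finite $3$-group.

The circle action on $C\cup C'$ is a loop in $\mathcal A$. Together with the null-homotopy in $(a)$, it defines an element of $\pi_1\Phi$. Let $s$ be its order. Then $\gamma^s$ has a null-homotopy in $\mathcal A$ whose image in $\Map(F',F')$ can be deformed, relative to the boundary, into $\Diff(F')$. This gives fiber homotopy equivalences
\[h:F_{\gamma^s}\to S^2\times F,\qquad h'':F''_{\gamma^s}\to S^2\times F''\]
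and a diffeomorphism $h':F'_{\gamma^s}\to S^2\times F'$, with $hf_s\simeq f_0h''$ and $h'f'_s\simeq f'_0h''$. By \eqref{eq:composition},
\begin{align*}
\eta(f_s)+f_s^*\eta(h)&=\eta(h'')+(h'')^*\eta(f_0),\\
\eta(f'_s)&=\eta(h'')+(h'')^*\eta(f'_0).
\end{align*}
Condition $(b)$ gives $f_s^*\eta(h)=0$, so $\eta(h)=0$.

The map $h$ is the identity on the second copy of $D^2\times F$. On the first copy it is a homotopy equivalence $h_D$ that extends the diffeomorphism $(t,x)\mapsto(t,\gamma(t)^sx)$ of the boundary. The normal invariant of $h_D$ relative to the boundary lies in $[S^2\wedge F_+,G/O]$. This group is a direct summand of $[S^2\times F,G/O]$, and the image of the invariant there is the normal invariant of $h$. So its order is a power of $3$. Concatenating null-homotopies adds these relative normal invariants. After multiplying $s$ by a power of $3$, we may therefore assume that there is a normal cobordism $U$, relative to the boundary, from the identity of $D^2\times F$ to $h_D$.

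Now let $F_\alpha$ be simply connected. The map $h_D\cup\mathrm{id}:F_{\alpha\gamma^s}\to F_\alpha$ is a homotopy equivalence. The union of $U$ with a product cobordism is a normal cobordism from the identity to this map. Its surgery obstruction is the image of the obstruction of $U$ in $L_{4m}(\Z)=\Z$, so it does not depend on $\alpha$. The surgery exact sequence gives $F_{\alpha\gamma^s}\cong F_\alpha\#\delta\SM$, where $\delta$ is this obstruction up to a universal sign. The theorem follows by iteration.
\end{proof}

\section{Examples}\label{sec:examples}

We describe three fibers. In the first two, the action is admissible and extends to an orbifold $V$ with boundary $F$. This orbifold has one singular point, modeled on $\C^{2m-1}/\Z_3$ with $\Z_3$ acting by scalars. We denote by $\kappa$ the sum of the weights of the circle at that point.

\subsection{The lens space}\label{ssec:lens}
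Let $F=L=S^{4m-3}/\Z_3$ and $V=D^{4m-2}/\Z_3$, with
\[\gamma(t)=\diag(t^2,1,\dots,1).\]
Thus $\kappa=2$. Take $F'=F''=S^{4m-3}$, let $f'$ be the identity and let $f$ be the covering. The loop $\gamma$ is null-homotopic in $SO(4m-2)$. Each $f_s$ is a regular $\Z_3$-covering, hence a cubic cover whose line bundle pulls back to a trivial one. By Lemma \ref{lem:cubic}, $\gamma$ is admissible.

Let $\alpha_p$ be the loop $t\mapsto t^{p/3}I$ in $U(2m-1)/\Z_3$. Then $L_{\alpha_p}=N_p$. More generally, $L_{\alpha_p\gamma^s}$ is the quotient of $S^3\times S^{4m-3}$ by the free circle action with weights
\begin{equation}\label{eq:lensweights}
(3,3;\ p+6s,p,\dots,p).
\end{equation}

\subsection{The manifold $X$}\label{ssec:X}
Let $m\geq3$. Choose an integer $b$ with
\begin{equation}\label{eq:b}
3b\equiv2m+6\pmod{b_m}.
\end{equation}
Since $b_m$ is even, so is $b$. Consider the following representations of the torus $T^2=\{(z,t)\}$:
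\[\chi=zt,\qquad\psi=zt^{-1},\qquad W=z^{-2}t^b\oplus zt^{2b-9}\oplus z^{\oplus(2m-5)}.\]
Dividing by the circle $S^1_z$, define
\begin{align*}
F&=\big(S(\chi^3\oplus\psi)\times S(\chi\oplus W)\big)/S^1_z=X,\\
F''&=\big(S(\chi\oplus\psi)\times S(\chi\oplus W)\big)/S^1_z,\\
F'&=\big(S(\chi\oplus\psi)\times S(\chi^3\oplus W)\big)/S^1_z.
\end{align*}
Let $\gamma$ be the remaining action of $t$. The bundle $X_{\gamma^s}$ is the quotient of $S^3\times S^3\times S^{4m-5}$ by a free linear action of $T^2$. On the first factor $t$ acts by the Hopf action. On the other two, the action is the one above with $t$ replaced by $t^s$.

\begin{lemma}\label{lem:X}
The action $\gamma$ on $X$ is admissible.
\end{lemma}
\begin{proof}
On $F_{\gamma^s}$ and on $F'_{\gamma^s}$, let $\xi$ be the line bundle associated with the character $zt^s$. In both cases the $\chi^3$-coordinate is a section of $\xi^3$ transverse to zero. After radial projection to the unit spheres, both cubic covers have total space $F''_{\gamma^s}$. They are the maps $f_s$ and $f'_s$, and their restrictions to a fiber define $f$ and $f'$. On the products of spheres they have degree $3$ on one factor and are the identity on the others, so they are $R$-equivalences. Both pull $\xi$ back to the line bundle associated with $zt^s$. Lemma \ref{lem:cubic} gives $(b)$.

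For $(a)$, note that $F'$ is the sphere bundle of a vector bundle $E\to\C P^1$ of real rank $4m-4\geq8$. The group $SU(2)$ acts on $F'$ through the first factor. The loop $\gamma$ is the product of the null-homotopic loop $\diag(t,t^{-1})$ in $SU(2)$ and a loop $\beta$ in the group $\mathcal G$ of oriented orthogonal automorphisms of $E$. Write $\chi^3\oplus W=\bigoplus z^{k_i}t^{l_i}$. Then
\[\sum l_i=3b-6\equiv0\pmod2,\qquad\sum k_il_i=9-2b+(2b-9)=0.\]
Evaluation at a point of $\C P^1$ gives an exact sequence
\[\pi_3SO(4m-4)\to\pi_1\mathcal G\to\pi_1SO(4m-4).\]
By the first equation, $\beta$ comes from an element $k\in\pi_3SO(4m-4)=\Z$. The vector bundle over $S^2\times\C P^1$ clutched by $\beta$ then has Pontrjagin number $\pm2k$. It is also a sum of line bundles with Pontrjagin number $\pm2\sum k_il_i=0$. Hence $\beta$ is null-homotopic.
\end{proof}

Let $V=\big(S(\chi^3\oplus\psi)\times D(\chi\oplus W)\big)/S^1_z$. It has the rational cohomology of $S^2$. Its only singular point is the one where all coordinates except the first vanish. The remaining $z$-weights are $\equiv1\bmod3$, so $\Z_3$ acts there by scalars. The weights of $\gamma$ at this point are obtained by setting $z=t^{-1}$. By \eqref{eq:b},
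\begin{equation}\label{eq:kappa}
\kappa=-2+0+(b+2)+(2b-10)-(2m-5)=3b-2m-5\equiv1\pmod{b_m}.
\end{equation}
The purpose of the even weight $-2$ in $X$ is to make $\kappa$ odd.

\subsection{Brieskorn spheres}\label{ssec:brieskorn}
Let $n=2m-1\geq3$ and let $d>0$ be odd. Put
\[W_d=\{(z_0,z)\in\C\times\C^n:\ |z|=1,\ z_0^d=z_1^2+\dots+z_n^2\}.\]
This is a homotopy $(4m-3)$-sphere \cite{Bri}. The circle acts by $t(z_0,z)=(t^2z_0,t^dz)$, and this action commutes with the action of $SO(n)$ on $z$. For $j>0$, let $E_{j,d}$ be the $W_d$-bundle associated with the unit circle bundle of $\mathcal O(j)\to\C P^1$.

The group $SU(2)\times S^1\times SO(n)$ acts on $E_{j,d}$, and its orbits are the level sets of $|z_0|\in[0,1]$. So the action has cohomogeneity one. The singular orbits have codimensions $2$ and $n-1$.

\section{Connected Sums}\label{sec:sums}

We now determine which homotopy spheres these bundles produce.

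\subsection{A signature congruence}
Let $Z^{4m}$, $m\geq2$, be a closed oriented orbifold. Assume that its singular set is a union of disjoint $2$-spheres, possibly empty. Assume also that each has a neighborhood that is a $\C^{2m-1}/\Z_3$-bundle with structure group $U(2m-1)/\Z_3$. Orient the spheres so that the complex orientation of these neighborhoods is that of $Z$. Let $K\in\frac13\Z$ be the sum of the first Chern numbers of their normal bundles.

\begin{lemma}\label{lem:index}
Suppose that $Z$ has a spin$^c$ structure with first Chern class $c$. Suppose that, in rational cohomology, $c^2=0$ and $p_i(Z)=0$ for $1\leq i\leq m/2$. Then
\[\frac{\sigma(Z)}8\equiv(-1)^{m-1}\frac K{3^{m+1}}\pmod{b_mR}.\]
\end{lemma}
\begin{proof}
We use Kawasaki's index theorem \cite{Ka1,Ka2}. The index of a twisted Dirac operator on $Z$ is the usual characteristic number plus one term for each singular sphere and each non-trivial $g\in\Z_3$. That term is one third of the integral over the sphere of the Atiyah--Singer fixed point expression for $g$ \cite{AS}.

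Near a singular sphere, a twisted spin$^c$ Dirac operator has the symbol of a Dolbeault operator with coefficients in an orbifold bundle $E$. Let $x_j$ be the Chern roots of the normal bundle, and let $g$ act on it by $e^{i\theta}$, $\theta=\pm2\pi/3$. The extra term is
\[\frac13\int_{S^2}\frac{\mathrm{Td}(S^2)\ch_g(E)}{\prod_j(1-e^{-i\theta-x_j})}.\]
It lies in $R[e^{i\theta}]$, because $1-e^{-i\theta}$ is a unit in this ring and all Chern numbers lie in $\frac13\Z$. Since $R[e^{i\theta}]\cap\Q=R$, the rational numbers
\[\int_Ze^{c/2}\hat A(Z)\qquad\text{and}\qquad\int_Ze^{c/2}\hat A(Z)\big(\ch(TZ\otimes\C)-4m\big)\]
lie in $R$. By hypothesis, only $p_m$ contributes to them. The second equals $\pm u$, where $u=p_m[Z]/(2m-1)!$. The first equals $\hat A[Z]=-\frac{B_m}{4m}u$. Hence $\hat A[Z]\in\num(B_m/4m)R$. Comparing the coefficients of $p_m$ in the $L$- and $\hat A$-polynomials gives
\[L[Z]=-2^{2m+1}(2^{2m-1}-1)\hat A[Z]\in8b_mR.\]

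For the signature operator, the terms belonging to one value of $\theta$ add up to
\[\frac13\sum\int_{S^2}2\prod_{j=1}^{2m-1}\coth\frac{x_j+i\theta}2=\frac K3\csc^2\frac\pi3\,\Big(-\cot^2\frac\pi3\Big)^{m-1}=(-1)^{m-1}\frac{4K}{3^{m+1}}.\]
Therefore $\sigma(Z)=L[Z]+(-1)^{m-1}8K/3^{m+1}$.
\end{proof}

\subsection{Torus quotients}

\begin{proposition}\label{prop:delta}
In the examples of sections \ref{ssec:lens} and \ref{ssec:X}, the integers $s$ and $\delta$ of Theorem \ref{thm:reglue} satisfy
\[\delta\equiv\pm s\kappa/3^{m+1}\pmod{b_mR}.\]
Consequently $\delta\SM$ generates $2\,bP_{4m}$ for the lens space, and generates $bP_{4m}$ for $X$.
\end{proposition}
\begin{proof}
Take $\alpha=\alpha_1$ for the lens space and the constant loop for $X$. Using the diffeomorphism of Theorem \ref{thm:reglue}, form the closed orbifold
\[Z=V_{\alpha\gamma^s}\cup-(V_\alpha\natural P_\delta).\]
It has two singular spheres, and $K=\pm s\kappa$.

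The rational homology of $V_\alpha$ and $V_{\alpha\gamma^s}$ lies in degrees at most $2$ for the lens space and at most $4$ for $X$. In both cases it vanishes in degrees $\geq2m$. Hence $\sigma(Z)=-8\delta$. By duality, $H^q(V_{\alpha\gamma^s},\partial;\Q)=0$ for $q\leq2m$. So the restriction $H^q(Z;\Q)\to H^q(V_\alpha\natural P_\delta;\Q)$ is injective in that range.

Both $V_\alpha$ and $V_{\alpha\gamma^s}$ are domains in complex orbifolds, so they are spin$^c$. For the lens space, $V_\alpha$ has the rational cohomology of $S^2$, and we give it any spin$^c$ structure. For $X$ we have $V_\alpha=S^2\times V$, and we take the product of the spin structure of $S^2$ with a spin$^c$ structure of $V$. In both cases $c^2$ and all Pontrjagin classes vanish rationally on $V_\alpha$, and so also on $V_\alpha\natural P_\delta$.

The boundary $F_{\alpha\gamma^s}$ is a free torus quotient of a $2$-connected product of spheres. Every line bundle over it is therefore associated with a character, and extends to an orbifold line bundle over $V_{\alpha\gamma^s}$. It follows that our spin$^c$ structure extends over $Z$. Lemma \ref{lem:index} now gives the congruence.

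Recall that $s$ is a power of $3$. For $X$, equation \eqref{eq:kappa} shows that $\delta$ is prime to $b_m$, hence to $2b_m$. For the lens space, $\kappa=2$ shows that $\delta$ is even and that $\delta/2$ is prime to $b_m/2$. Since $4\mid b_m$, the number $\delta/2$ is prime to $2b_m$.
\end{proof}

\subsection{Sphere bundles over $S^2$}
The next lemma is the argument of Kervaire and Milnor \cite{KM}, carried out over $S^2$.

\begin{lemma}\label{lem:surgery}
Let $Y^{4m}$ be a compact manifold, $m\geq2$, whose boundary is simply connected and has the integral homology of $S^2\times S^{4m-3}$. Let $\xi\to S^2$ be a vector bundle of rank $4m-2$. Suppose that $\pi:Y\to S^2$ induces an isomorphism $H_2(\partial Y)\to H_2(S^2)$, and that $TY$ is stably isomorphic to $\pi^*\xi$. Then $\sigma(Y)=8k$ for an integer $k$, and $\partial Y\cong S(\xi)\#k\SM$.
\end{lemma}
\begin{proof}
By interior surgery below the middle dimension we may assume that $\pi$ is $2m$-connected. Then $H^q(Y,\partial Y)=0$ for $q<2m$. By duality, the reduced homology of $Y$ consists of $H_2=\Z$ and a free group $H_{2m}$. The intersection form is unimodular, since $H_{2m}(\partial Y)=H_{2m-1}(\partial Y)=0$. By the relative Hurewicz theorem, every class in $H_{2m}(Y)$ is represented by an embedded sphere on which $\pi$ is null-homotopic. Its normal bundle is stably trivial, so the form is even and $\sigma(Y)=8k$.

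The form of $Y\natural P_{-k}$ is hyperbolic, and surgery on a Lagrangian basis kills $H_{2m}$. The resulting manifold is simply connected, has simply connected boundary, and has the homology of $S^2$. By the $h$-cobordism theorem it is a tubular neighborhood of an embedded $2$-sphere. Its tangent bundle identifies it with $D(\xi)$. The orientation plays no role, because $\xi$ has a trivial summand and hence a fiberwise reflection.
\end{proof}

\begin{proposition}\label{prop:brieskorn}
Let $d\geq3$ be odd. Put $M_j=S^2\times S^{4m-3}$ for $j$ even and $M_j=S^2\tw S^{4m-3}$ for $j$ odd. With a suitable orientation,
\[E_{j,d}\cong M_j\#\,\frac{j(d^2-1)}8\,\SM.\]
\end{proposition}
\begin{proof}
Let $\mathcal V=\mathcal O(2j)\oplus\mathcal O(dj)^{\oplus n}$. The polynomial $Q=z_0^d-\sum z_i^2$ defines a fiberwise map $\mathcal V\to\mathcal O(2dj)$. Let $\tau$ be the section of $\mathcal O(2dj)$ given by $1-w^{2dj}$ in an affine coordinate $w$. Its zeros are simple, so $Y^\circ=\{Q=\tau\}\subset\mathcal V$ is a smooth hypersurface. Its stable tangent bundle is pulled back from the bundle $T\C P^1+\mathcal V-\mathcal O(2dj)$, whose second Stiefel--Whitney class is $j\bmod2$.

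Let $\rho=(|z_0|^{2d}+|z|^4)^{1/4d}$. Weighted scaling identifies $Y^\circ\cap\{\rho=r\}$ with $\{Q=r^{-2d}\tau,\ \rho=1\}$. The equation $Q=0$ cuts $\{\rho=1\}$ transversally in a copy of $E_{j,d}$. Hence $Y^\circ$ is the interior of a compact manifold $Y$ with boundary $E_{j,d}$. By Lemma \ref{lem:surgery}, it remains to show that $\sigma(Y)=\pm j(d^2-1)$.

The fiber $A$ of $Y^\circ$ over $w=\infty$ is a Milnor fiber of $Q$, so it is $(2m-2)$-connected. The Thom isomorphism gives $H_{2m}(Y^\circ,Y^\circ\setminus A)=H_{2m-2}(A)=0$. Thus $H_{2m}(Y^\circ\setminus A)\to H_{2m}(Y^\circ)$ is onto. It preserves intersection numbers, so $\sigma(Y)$ is the signature of the affine variety
\[Y^\circ\setminus A=\{w^{2dj}+z_0^d-z_1^2-\dots-z_n^2=1\}.\]
By Brieskorn's formula \cite{Bri}, this signature is $\pm(n_+-n_-)$. Here $n_+$ counts the pairs of integers $0<u<d$, $0<v<2dj$ for which $u/d+v/(2dj)$ lies in $(\frac12,\frac32)$, and $n_-$ counts those for which it lies outside $[\frac12,\frac32]$. A fixed $u<d/2$ contributes $(d+2u)j-1$ to $n_+$ and $(d-2u)j-1$ to $n_-$. By the symmetry $(u,v)\mapsto(d-u,2dj-v)$,
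\[n_+-n_-=2\sum_{u=1}^{(d-1)/2}4uj=j(d^2-1).\qedhere\]
\end{proof}

\subsection{Distinguishing the sums}

\begin{proof}[Proof of Proposition \ref{prop:distinct}]
We may assume $d'=0$. Let $\phi:M\#d\SM\to M$ be an orientation-preserving diffeomorphism. We first choose an integral lift $c$ of $w_2(M)$ with $c^2=0$ rationally and $\phi^*c=\pm c$.

If $M$ is $N_p$ or a sphere bundle, then $H^2(M)=\Z$ and $H^4(M;\Q)=0$. We take $c$ to be zero or a generator. If $M=S^2\times X$, let $y$ and $x$ generate the second cohomology of the two factors. The weights of $X$ have odd sum, so $w_2(M)=x\bmod2$. The only primitive classes whose square vanishes rationally are $\pm x$ and $\pm y$. So $c=x$ has the required properties.

In each case $M$ has an orientation-preserving diffeomorphism that sends $c$ to $-c$. On the circle quotients of $S^3\times S^{4m-3}$, which include the sphere bundles, it is complex conjugation. On $S^2\times X$ it is conjugation on $X$, composed if necessary with a reflection of $S^2$. We may therefore assume $\phi^*c=c$.

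Glue the two ends of $Y=(M\times[0,1])\natural P_d$ by $\phi$. The closed manifold $Z$ so obtained has signature $8d$, and there is an exact sequence
\[H^{q-1}(M)\to H^q(Z)\to H^q(Y)\to H^q(M).\]
It shows that $c$ extends to $Z$. The extension lifts $w_2(Z)$, because $H^1(M;\Z_2)=0$. The odd rational cohomology of $M$ vanishes below degree $2m$, so $H^q(Z;\Q)\to H^q(Y;\Q)$ is injective for even $q\leq2m$. The class $c^2$ and the Pontrjagin classes vanish rationally on $Y$. Lemma \ref{lem:index}, with $K=0$, gives $b_m\mid d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homogeneous}]
Use the notation of section \ref{ssec:lens}. The loops $t^2I$ and $\gamma^{2m-1}$ are homotopic in $U(2m-1)$. Hence
\[N_{1+6sj}\cong L_{\alpha_1\gamma^{(2m-1)sj}}\cong N_1\#\,(2m-1)j\delta\,\SM.\]
All these manifolds are homeomorphic. By Proposition \ref{prop:delta}, the order of $(2m-1)\delta$ in $\Z/b_m$ is at least $b_m/(4m-2)$. By Proposition \ref{prop:distinct}, they represent at least that many oriented diffeomorphism types. Forgetting orientations divides this number by at most two.
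\end{proof}

\section{Sectional and Ricci curvature}\label{sec:curvature}

\subsection{The geometry of torus quotients}

\begin{lemma}\label{lem:ricci}
Let a torus act freely and isometrically on a product of round spheres $S^{d_1}\times\dots\times S^{d_r}$, with vertical distribution $\mathcal T$. Suppose that $\dim(\mathcal T\cap TS^{d_i})\leq d_i-2$ at every point, for every $i$. Then the quotient has non-negative sectional and positive Ricci curvature.
\end{lemma}
\begin{proof}
O'Neill's formula gives non-negative sectional curvature. It also bounds the Ricci curvature of a horizontal vector $v\neq0$ from below by the trace, over $\mathcal T^\perp$, of the Jacobi operator of $v$ in the product. This operator is positive semidefinite, so the trace vanishes only if its image lies in $\mathcal T$. If the component $v_i$ is non-zero, the image contains the $(d_i-1)$-dimensional space $v_i^\perp\subset TS^{d_i}$. By hypothesis this space does not lie in $\mathcal T$.
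\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:reglue} and Proposition \ref{prop:delta}, every manifold in $(i)$ is diffeomorphic to some $X_{\gamma^{sj}}$, and every manifold in $(ii)$ to some $L_{\alpha_p\gamma^{sj}}$. Section \ref{ssec:X} and \eqref{eq:lensweights} present these as torus quotients of products of spheres of dimension at least $3$. The torus has rank at most two, and its orbits are never tangent to a single factor. So $\dim(\mathcal T\cap TS^{d_i})\leq1$, and Lemma \ref{lem:ricci} applies.
\end{proof}

\subsection{The geometry of the bundles $E_{j,d}$}
As in \cite{CS}, we compare orbit spaces and use the following theorem of Searle and Wilhelm \cite[Theorem C]{SW}. Let a compact connected group act effectively and isometrically on a closed manifold, with principal orbits of finite fundamental group. Suppose that the orbit space has non-negative curvature, and that its regular part has Ricci curvature at least $1$. Then the manifold has an almost non-negatively curved sequence of metrics of positive Ricci curvature.

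\begin{lemma}\label{lem:orbit}
There is an $SO(n)$-invariant metric on $E_{j,d}$ that satisfies these hypotheses.
\end{lemma}
\begin{proof}
The principal orbits are Stiefel manifolds $SO(n)/SO(n-2)$, which have finite fundamental group.

First let $d=1$. Then $W_1=S^{2n-1}$ and $E_{j,1}=(S^3\times S^{2n-1})/S^1$, and we use the quotient metric. The orbit space $S^{2n-1}/SO(n)$ is a hemisphere of radius $1/2$, on which the circle acts by rotations. So $B=E_{j,1}/SO(n)$ is one half of $(S^3\times S^2(1/2))/S^1$, with totally geodesic boundary. By Lemma \ref{lem:ricci}, $B$ has the required curvature after scaling.

The coordinate $z_0$ identifies $B$ with the unit disc bundle of $\mathcal O(2j)$. For general $d$, choose a diffeomorphism $\lambda$ of $[0,1]$ with $\lambda(r)=r$ near $0$ and $\lambda(r)=r^d$ near $1$. The rule $z_0=re^{i\theta}\mapsto\lambda(r)e^{i\theta}$ defines an orbit map $E_{j,d}\to B$. Locally over $B$, the manifolds $E_{j,d}$ and $E_{j,1}$ are equivariantly diffeomorphic. Over the interior of $B$, both are locally products with the principal orbit. Near a boundary point, choose a branch of $\theta$ and use the map
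\[(z_0,z)\mapsto e^{-i(d-1)\theta/2}z\in S^{2n-1}.\]

Pull back the metric of $E_{j,1}$ by these local diffeomorphisms. Combine the resulting metrics on the \emph{cotangent} bundle with an invariant partition of unity. On covectors pulled back from the interior of $B$, they all agree with the metric of $B$. So the orbit map is a Riemannian submersion on the principal part, and the orbit space is isometric to $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
Write $\Sigma=k\SM$ with $k>0$. By Proposition \ref{prop:brieskorn}, the manifold in $(ii)$ is $E_{2k,3}$.

For $(i)$, write $k=2^ak'$ with $k'$ odd. Choose $d>1$ divisible by the odd part of $b_m$, with $d\equiv2^{a+2}-1\bmod2^{a+3}$. Then $(d^2-1)/8=2^a\ell$ with $\ell$ prime to $2b_m$. Choose $j>0$ with $j\ell\equiv k'\bmod2b_m$. This $j$ is odd, so Proposition \ref{prop:brieskorn} gives $E_{j,d}\cong(S^2\tw S^{4m-3})\#\Sigma$.

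Section \ref{ssec:brieskorn} provides the cohomogeneity one actions. Lemma \ref{lem:orbit} and the theorem of Searle and Wilhelm provide the metrics $g_n$. For $m=2$, both singular orbits have codimension two. Such a cohomogeneity one manifold has an invariant metric of non-negative sectional curvature, by Grove--Ziller \cite{GZ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, Thom complexes, \emph{Proc. London Math. Soc.} 11 (1961), 291--310.

\bibitem{AS} M. F. Atiyah and I. M. Singer, The index of elliptic operators III, \emph{Ann. of Math.} 87 (1968), 546--604.

\bibitem{Bri} E. Brieskorn, Beispiele zur Differentialtopologie von Singularit\"aten, \emph{Invent. Math.} 2 (1966), 1--14.

\bibitem{Bro} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem{CS} L. F. Cavenaghi and L. D. Speran\c ca, On the geometry of some equivariantly related manifolds, arXiv:1708.07541.

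\bibitem{DKT} A. Dessai, S. Klaus and W. Tuschmann, Nonconnected moduli spaces of nonnegative sectional curvature metrics on simply connected manifolds, \emph{Bull. London Math. Soc.} 50 (2018), 96--107.

\bibitem{GG1} F. Galaz-Garc\'ia, Positive sectional curvature on the exotic $8$-sphere and order-three homotopy $10$-spheres, arXiv:2609.38126.

\bibitem{GG2} F. Galaz-Garc\'ia, Positive sectional curvature on exotic spheres in infinitely many dimensions, arXiv:2610.31528.

\bibitem{GKS} S. Goette, M. Kerin and K. Shankar, Highly connected $7$-manifolds and non-negative sectional curvature, \emph{Ann. of Math.} 191 (2020), 829--892.

\bibitem{GZ} K. Grove and W. Ziller, Curvature and symmetry of Milnor spheres, \emph{Ann. of Math.} 152 (2000), 331--367.

\bibitem{HLY} Y.-H. He, Z. Liu and S.-T. Yau, Positive sectional curvature on all smooth $7$-spheres, arXiv:2609.29426.

\bibitem{KZ} V. Kapovitch and W. Ziller, Biquotients with singly generated rational cohomology, \emph{Geom. Dedicata} 104 (2004), 149--160.

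\bibitem{Ka1} T. Kawasaki, The signature theorem for $V$-manifolds, \emph{Topology} 17 (1978), 75--83.

\bibitem{Ka2} T. Kawasaki, The index of elliptic operators over $V$-manifolds, \emph{Nagoya Math. J.} 84 (1981), 135--157.

\bibitem{KM} M. Kervaire and J. Milnor, Groups of homotopy spheres I, \emph{Ann. of Math.} 77 (1963), 504--537.

\bibitem{KS} M. Kreck and S. Stolz, A diffeomorphism classification of $7$-dimensional homogeneous Einstein manifolds with $SU(3)\times SU(2)\times U(1)$-symmetry, \emph{Ann. of Math.} 127 (1988), 373--388.

\bibitem{Le} J. Levine, Lectures on groups of homotopy spheres, in \emph{Lecture Notes in Math.} 1126, Springer, 1985, 62--95.

\bibitem{ST} L. Schwachh\"ofer and W. Tuschmann, Metrics of positive Ricci curvature on quotient spaces, \emph{Math. Ann.} 330 (2004), 59--91.

\bibitem{SW} C. Searle and F. Wilhelm, How to lift positive Ricci curvature, \emph{Geom. Topol.} 19 (2015), 1409--1475.

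\bibitem{Su} D. Sullivan, Genetics of homotopy theory and the Adams conjecture, \emph{Ann. of Math.} 100 (1974), 1--79.

\bibitem{TW} L. Taylor and B. Williams, Local surgery: foundations and applications, in \emph{Lecture Notes in Math.} 763, Springer, 1979, 673--695.

\bibitem{To} B. Totaro, Cheeger manifolds and the classification of biquotients, \emph{J. Differential Geom.} 61 (2002), 397--451.

\bibitem{Wa} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{WZ} M. Wang and W. Ziller, Einstein metrics on principal torus bundles, \emph{J. Differential Geom.} 31 (1990), 215--248.

\bibitem{Wr} D. Wraith, Exotic spheres with positive Ricci curvature, \emph{J. Differential Geom.} 45 (1997), 638--649.

\end{thebibliography}

\end{document}
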